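# Orderability of contactomorphism groups without Lagrangian intersection theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short direct proofs of the theorems of Eliashberg and Polterovich on the partial order and the relative growth of contactomorphisms. For spaces of contact elements, the deepest tool used is Brouwer's no-retraction theorem. For prequantization spaces, the proof uses one perturbed holomorphic disc and Stokes' theorem.

## 1. Results and earlier proofs

Let $M$ be a closed co-oriented contact manifold with symplectization $(SM,\omega=d\lambda)$. Our convention is $\iota_{X_H}\omega=-dH$. All paths and homotopies are smooth. A contact isotopy lifts to the flow of a Hamiltonian $H_t$ on $SM$ that is homogeneous of degree one, so that
$$\lambda(X_{H_t})=H_t. \tag{1}$$
The isotopy is *non-negative* if $H\ge0$. Let $\mathcal D$ be the universal cover of the identity component of the contactomorphism group. Write $f\ge g$ if $fg^{-1}\in\mathcal D$ is represented by a non-negative path. This relation is reflexive, transitive and bi-invariant. Consider the following property.

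> **(N)** Every non-negative path representing $1\in\mathcal D$ has $H\equiv0$.

Property (N) implies that $\ge$ is a non-trivial partial order. Indeed, suppose $f$ and $f^{-1}$ are represented by paths $f_t,g_t$ with Hamiltonians $F,G\ge0$. Then $f_tg_t$ represents $1$ and has Hamiltonian $F_t+G_t\circ f_t^{-1}$. Hence $F\equiv0$ and $f=1$. Also, any positive Hamiltonian generates an element $f\ge1$ with $f\ne1$.

**Theorem A** ([EP, 1.3.B]). *If a closed manifold $Y$ carries a nowhere vanishing closed 1-form, then $\mathbb P_+T^*Y$ satisfies (N).*

**Theorem B** ([EP, 1.3.D]). *Let $(W,\Omega)$ be a closed connected symplectic manifold, and let $\pi:Q\to W$ be a principal $\mathbb R/\mathbb Z$-bundle with a connection form $\alpha$ such that $d\alpha=\pi^*\Omega$. If $\Omega$ vanishes on $\pi_2(W,L)$ for some closed Lagrangian $L\subset W$, then $(Q,\ker\alpha)$ satisfies (N).*

In [EP], $L$ is required to be Bohr–Sommerfeld with $\pi_2(W,L)=0$.

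For $f$ generated by a positive Hamiltonian, the *relative growth* is $\gamma(f,g)=\lim_{k\to\infty}\gamma_k/k$, where $\gamma_k=\min\{m\in\mathbb Z: f^m\ge g^k\}$.

**Theorem C** ([EP, 1.5.A and 1.6.E]). *Let $M=\mathbb P_+T^*\mathbb T^n$.*

1. *If $f,g$ are generated by contact Hamiltonians $F(p)>0$ and $G(p)$, then $\gamma(f,g)=\max_{p\neq0} G(p)/F(p)$.*
2. *Let $f$ be the time-one geodesic flow of a Riemannian metric with stable norm $\|\cdot\|_{\rm st}$. Regard $e\in\mathbb Z^n$ as the loop of translations $q\mapsto q+te$. Then $\gamma(f,e)\ge\|e\|_{\rm st}$.*

### Earlier proofs

Eliashberg and Polterovich first turn a non-negative loop into a strictly positive one (their Criterion 1.2.C). They suspend it in a stabilized contact manifold and apply an intersection theorem. For A this is the theorem of Hofer and Laudenbach–Sikorav [LS], and for B it comes from the Floer theory of [EHS]. Theorem C uses the shape invariant, which rests on Gromov's intersection theorem [Gr].

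Theorem A is now known for every closed $Y$ [EKP, CN1]. The simplest proof I know in the setting of A is that of Chernov and Nemirovski [CN1]; see also [CFP, CN2]. It uses Criterion 1.2.C, the existence theorem for generating functions quadratic at infinity, Viterbo's minimax and monotonicity lemma [Vi], and a general position argument. Other proofs use sheaf quantization [GKS] or Gromov's intersection theorem [Ca].

Theorem B is now known for every hypertight contact manifold. The proofs use Rabinowitz Floer homology with SFT compactness [AFM], or Floer theory for Lagrangian cobordisms [CCD].

### What is new

The contribution is the proofs. I do not reprove the later generalizations.

* Theorems A and C follow from one statement, Proposition 2, which is proved from scratch. We discretize the action by Euler's method and never construct a generating function for the flow. The sign of $H$ then enters as a pointwise inequality. No minimax invariant, monotonicity lemma or genericity argument is needed.
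* Theorem B uses no Floer homology, gluing, SFT compactness or intersection theorem. It does use holomorphic discs, through two textbook facts stated in §4.2.
* Both arguments show that $H$ vanishes at a *prescribed* point. This removes Criterion 1.2.C, stabilization and suspension. No result of [EP] is used.

Several ingredients are classical. Discrete actions and their gradient flows go back to [CZ, Cha], the retraction argument to Ważewski [Wa], and the passage to Euclidean space to Chekanov [Che]. Pairing a fibre with the graph of a non-singular form is as in [CN1].

Section 4 uses Gromov's continuation method [Gr], the energy identity for Hamiltonian connections ([AS], [MS, §8.1]) and symplectic cuts [Le]. An approach through connections was suggested in [EP, §§1.8–1.9]. Massot and Niederkrüger [MN] applied Gromov's method in symplectizations to prove that weakly exact pre-Lagrangians in hypertight manifolds are non-displaceable.

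## 2. A trajectory of non-positive action

**Lemma 1.** *Let $G_t(q,p)\ge0$ be smooth and compactly supported on $[0,1]\times\mathbb R^d\times\mathbb R^d$, and let $x\in\mathbb R^d$. The equations $\dot q=\partial_pG$, $\dot p=-\partial_qG$ have a solution with $p(0)=0$, $q(1)=x$ and*
$$\int_0^1(p\cdot\dot q-G_t)\,dt\le0 .$$
*If $G_t(x,0)>0$ for some $t$, the inequality can be taken strict.*

**Proof.** Let $\ell>0$ bound $|\partial_qG|$ and $|\partial_pG|$. Fix $N$, put $h=1/N$, and give $(\mathbb R^d)^N$ the inner product $\langle p,v\rangle=h\sum_{k=1}^N p_k\cdot v_k$. For $v,p\in(\mathbb R^d)^N$ define
$$q_k=x-h\sum_{j>k}v_j,\qquad \Phi(v,p)=h\sum_{k=1}^NG_{kh}(q_k,p_k),\qquad S=\langle p,v\rangle-\Phi .$$
Write $G[k]$ for $G_{kh}(q_k,p_k)$, and similarly for derivatives. Then
$$(\nabla_p\Phi)_k=\partial_pG[k],\qquad(\nabla_v\Phi)_k=-h\sum_{j<k}\partial_qG[j], \tag{2}$$
and both gradients have norm at most $\ell$.

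*Step 1: a bound on the subspace $p=-v$.* On this subspace $S=-\|v\|^2-\Phi$. Moreover $|q_k-x|\le\|v\|$ and $h\sum|p_k|\le\|v\|$. With $\mu_N=h\sum G_{kh}(x,0)$, this gives
$$\Phi\ge\max(0,\ \mu_N-2\ell\|v\|).$$
Treating the cases $\|v\|\le\mu_N/4\ell$ and $\|v\|\ge\mu_N/4\ell$ separately, we get
$$S\le-\delta(\mu_N),\qquad\text{where }\ \delta(\mu)=\min\big(\mu/2,\ (\mu/4\ell)^2\big).$$

*Step 2: a critical point obeying this bound.* In the coordinates $y=v-p$ and $w=v+p$, the downward gradient flow of $S$ satisfies
$$\|\dot y-y\|\le2\ell,\qquad\|\dot w+w\|\le2\ell .$$
So the flow is complete, $\|y\|$ has positive derivative when $\|y\|\ge3\ell$, and $\|w\|$ has negative derivative when $\|w\|\ge3\ell$.

Consider the ball $\Delta=\{w=0,\ \|y\|\le3\ell\}$. Suppose every forward flow line from $\Delta$ reached $\{\|y\|=3\ell\}$. It would do so exactly once and transversally. The value of $y$ at that moment would then define a continuous retraction of $\Delta$ onto $\partial\Delta$, which is impossible.

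Hence some flow line from $\Delta$ stays in $\{\|y\|,\|w\|\le3\ell\}$ for all positive time. Along it $S$ decreases and $\int_0^\infty\|\nabla S\|^2<\infty$. It therefore accumulates at a critical point, where $S\le-\delta(\mu_N)$ by Step 1.

*Step 3: the limit $N\to\infty$.* By (2), this critical point satisfies
$$q_k=x-h\sum_{j>k}\partial_pG[j],\qquad p_k=-h\sum_{j<k}\partial_qG[j],\qquad S=h\sum_k\big(p_k\cdot\partial_pG[k]-G[k]\big).$$
Take the polygonal path through $(q_k,p_k)$ at time $kh$, constant on $[0,h]$. These paths are uniformly bounded and uniformly Lipschitz, so a subsequence converges uniformly. The three sums above are Riemann sums. Thus the limit solves Hamilton's equations with $q(1)=x$ and $p(0)=0$, and its action is at most $-\delta\big(\int_0^1G_t(x,0)\,dt\big)$. ∎

## 3. Spaces of contact elements

Here $SM$ is $T^*Y$ minus the zero section, and $\lambda=p\,dq$. We use the same letter for a form on $Y$ and for its pullback to $T^*Y$.

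**Proposition 2.** *Let $\beta$ be a nowhere vanishing closed 1-form on a closed manifold $Y$, and let $H\ge0$ be a contact Hamiltonian. Some trajectory $c:[0,1]\to SM$ of $H$ starts on the graph of $\beta$ and satisfies $\int_c\beta\ge0$. If $H_t(\beta_x)>0$ for some $t$ and some $x\in Y$, the inequality can be taken strict.*

**Proof.** The trajectories starting on the graph of $\beta$ sweep out a compact subset of $SM$. Multiply $H$ by a cutoff equal to $1$ near this set. This gives a smooth compactly supported $\widehat H\ge0$ on $T^*Y$.

Embed $Y$ in $\mathbb R^d$ and consider the submersion
$$\Pi:Y\times\mathbb R^d\to T^*Y,\qquad\Pi(q,p)=\beta_q+p|_{T_qY}.$$
It satisfies $\Pi^*\lambda=\beta+p\cdot dq$. Let $\nu$ be the projection of a tubular neighbourhood onto $Y$. Let $\kappa\ge0$ be compactly supported in this neighbourhood and equal to $1$ near $Y$. On $\mathbb R^d\times\mathbb R^d$ put
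$$G_t(q,p)=\kappa(q)\,\widehat H_t\big(\Pi(\nu(q),p)\big).$$

For $q\in Y$, the function $G_t(q,\cdot)$ depends only on $p|_{T_qY}$, so $\partial_pG\in T_qY$. Thus the flow of $G$ preserves $Y\times\mathbb R^d$. On this submanifold $G=\widehat H\circ\Pi$, and $dp\wedge dq=\Pi^*\omega$ because $d\beta=0$. Since $\Pi$ is a submersion, it follows that $\Pi_*X_G=X_{\widehat H}$.

We have $|\partial_qG|\le C(1+|p|)$, so $|p|$ is uniformly bounded on all trajectories with $p(0)=0$. Cutting $G$ off at larger $|p|$ leaves these trajectories unchanged. Hence the conclusion of Lemma 1 holds for $G$.

Apply it at $x\in Y$, noting that $G_t(x,0)=H_t(\beta_x)$. The resulting trajectory ends in $Y\times\mathbb R^d$, so it lies there. Its image $c$ under $\Pi$ is a trajectory of $\widehat H$ starting on the graph of $\beta$, and hence a trajectory of $H$. By (1), the action in Lemma 1 equals
$$\int_c(\lambda-\beta)-\int_0^1H_t(c(t))\,dt=-\int_c\beta.\qquad∎$$

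**Proof of Theorem A.** Let $H\ge0$ generate $1\in\mathcal D$. Every trajectory $c$ projects to a contractible loop in $Y$, so $\int_c\beta=0$. By Proposition 2, $H_t$ vanishes on the graph of every nowhere vanishing closed 1-form.

These graphs cover $SM$. Indeed, given one such form $\beta$, every non-zero covector at $x$ is the value of $\pm\phi^*\beta$ for a diffeomorphism $\phi$ that fixes $x$ and is supported near $x$. ∎

**Proof of Theorem C.** For $g\in\mathcal D$ and $\xi\in SM$, let $D(g,\xi)=\int dq\in\mathbb R^n$ be the displacement along the trajectory of $\xi$. It does not depend on the path representing $g$, and
$$D(gf,\xi)=D(f,\xi)+D(g,f\xi).$$
Let $a\in\mathbb R^n\setminus\{0\}$. Proposition 2 with $\beta=a\cdot dq$ gives
$$f^m\ge g^k\ \Longrightarrow\ a\cdot D(g^{-k}f^m,\xi)\ge0\ \text{ for some }\xi=(q,a). \tag{3}$$

*Part 1.* The two flows commute and preserve $p$, and $g^{-k}f^m$ is generated by $mF-kG$. By Euler's identity, the inequality in (3) reads $mF(a)-kG(a)\ge0$. Hence $f^m\ge g^k$ if and only if $mF\ge kG$. So $\gamma_k=\lceil k\max G/F\rceil$.

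*Part 2.* If $e=0$, then (N) gives $\gamma_k=0$. Otherwise choose $a$ with $a\cdot e=\|e\|_{\rm st}$ and $a\cdot z\le\|z\|_{\rm st}$ for all $z\in\mathbb R^n$.

The stable norm of the class of a closed curve is at most the length of the curve. Any geodesic segment can be closed up by a path of bounded length. So $\|D(f^m,\xi)\|_{\rm st}\le m+C$ for $m\ge0$, where $C$ depends only on the metric.

Take $m=\max(\gamma_k,0)$. Then $f^m\ge e^k$, because $f\ge1$. Since $D(e^{-k},\cdot)=-ke$, implication (3) gives
$$k\|e\|_{\rm st}\le a\cdot D(f^m,\xi)\le\max(\gamma_k,0)+C .$$
Thus $\gamma_k\ge k\|e\|_{\rm st}-C$ for large $k$. ∎

## 4. Prequantization spaces

Now $SQ=Q\times(0,\infty)$ and $\omega=d(r\alpha)$. Let $H\ge0$ generate a contractible loop $\varphi_t$. After reparametrizing time we may take $t\in\mathbb R/\mathbb Z$. Fix $x\in Q\times\{1\}$. By homogeneity, it suffices to show that $H_t(x)=0$ for all $t$.

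Symplectomorphisms act transitively on $W$. After moving $L$, we may therefore assume that $x$ lies on the closed Lagrangian
$$K=\pi^{-1}(L)\times\{1\}\subset SQ .$$
Let $\mathbb D$ be the closed unit disc. Every map $u:(\mathbb D,\partial\mathbb D)\to(SQ,K)$ satisfies
$$\int_{\mathbb D}u^*\omega=\int_{\partial\mathbb D}u^*\alpha=\int_{\mathbb D}(\pi u)^*\Omega=0. \tag{4}$$

### 4.1. Proof of Theorem B

Use coordinates $(s,t)\in(-\infty,2]\times\mathbb R/\mathbb Z$ on $\mathbb D\setminus\{0\}$, with $z=e^{2\pi(s-2+it)}$. Call a pair of smooth families $A_{s,t},B_{s,t}:SQ\to\mathbb R$ *admissible* if:

* they are supported in a fixed compact subset of $SQ$;
* they vanish for $s\le0$;
* $B_{2,t}$ vanishes near $K$.

For an $\omega$-compatible almost complex structure $J$, consider the problem
$$u:(\mathbb D,\partial\mathbb D,1)\to(SQ,K,x),\qquad \partial_tu-X_B=J(\partial_su-X_A). \tag{5}$$
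Define the *curvature* $R=\partial_sB+dB(X_A)-\partial_tA$. For a solution of (5),
$$|\partial_su-X_A|^2=\omega(\partial_su-X_A,\partial_tu-X_B)=\omega(\partial_su,\partial_tu)+\partial_t(A\circ u)-\partial_s(B\circ u)+R\circ u .$$
The first three terms on the right integrate to zero, by (4) and admissibility. So
$$\iint|\partial_su-X_A|^2\,ds\,dt=\iint R\circ u\ ds\,dt. \tag{6}$$

**Lemma 3.** *For every admissible pair there is a compatible $J$ for which (5) has a solution.*

We prove this in §4.2. To use it, we build an admissible pair with $R\le0$.

Choose a contraction $\varphi_{s,t}$ of the loop, equal to the identity for $s\le0$ and to $\varphi_t$ for $s\ge1$. Let $A^0$ and $B^0$ be its homogeneous Hamiltonians in the $s$- and $t$-directions. For $s\geq1$ we have $A^0=0$ and $B^0=H$. By (1), each map $(s,t)\mapsto\varphi_{s,t}(y)$ pulls $\lambda$ back to $A^0ds+B^0dt$. Taking the exterior derivative gives
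$$\partial_sB^0+dB^0(X_{A^0})=\partial_tA^0 .$$

Let $\psi\ge0$ be a compactly supported function on $SQ$, equal to $1$ near $K$. The curves $s\mapsto\varphi_{s,t}(y)$ that end in $\operatorname{supp}\psi$ sweep out a compact set. Let $\chi$ be a compactly supported cutoff equal to $1$ near this set. Put $A=\chi A^0$, and define $B^1$ by integrating along the $s$-flow of $X_A$:
$$\partial_sB^1+dB^1(X_A)=\partial_tA,\qquad B^1=0\ \text{ for }s\le0 .$$
Then $B^1$ is supported in $\operatorname{supp}\chi$. It agrees with $B^0$ along the curves just mentioned, so $B^1=H$ on $\operatorname{supp}\psi$ for $s\ge1$.

Finally put
$$B=B^1-\rho(s)\psi H,$$
where $\rho$ is smooth and non-decreasing, $\rho=0$ for $s\le1$, and $\rho(2)=1$. The pair $(A,B)$ is admissible. Since $A=0$ for $s\geq 1$, its curvature is
$$R=-\rho'(s)\,\psi H\le0 .$$

Let $u$ be a solution given by Lemma 3. Both sides of (6) must vanish, so
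$$\partial_su=X_A,\qquad\partial_tu=X_B,\qquad R\circ u\equiv0.$$
For $s=2$ we have $X_B=0$ on $K$, so $u\equiv x$ on $\partial\mathbb D$. For $1\le s\le2$ we have $X_A=0$, so $u\equiv x$ on this whole annulus. There $0=R\circ u=-\rho'(s)H_t(x)$. Hence $H_t(x)=0$ for all $t$. ∎

### 4.2. Proof of Lemma 3

Choose $0<r_-<1<r_+$ so that $V=Q\times(r_-,r_+)$ contains the supports of $A$ and $B$. It suffices to construct $J$ on $V$ and to find a solution in $V$, since $J$ matters only near the image of the solution.

*A closed target.* Each fibre of $V\to W$, with area form $dr\wedge\alpha$, is a round sphere minus its poles. Adding the poles gives a closed manifold $\overline V=Q\times_{S^1}S^2$. It is the union of $V$ and two disjoint sections $Z_\pm$.

The form $\omega=dr\wedge\alpha+r\pi^*\Omega$ extends to a symplectic form on $\overline V$. It is the area form on the fibres and $r\Omega$ on the horizontal spaces of the connection. Let $J$ be the round complex structure on the fibres and the lift of an $\Omega$-compatible structure on the horizontal spaces.

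Let $(5_\tau)$, for $\tau\in[0,1]$, be problem (5) for the pair $(\tau A,\tau B)$. We use two general facts about such equations.

**Compactness** ([MS, §§4.1–4.2 and §8.1]). Consider a sequence of solutions in a closed symplectic manifold, with boundary on a closed Lagrangian $K$ and with $\int|du|^2$ bounded. A subsequence either converges in $C^\infty$, or converges locally uniformly after rescaling to a non-constant $J$-holomorphic plane or half-plane. In the second case, adding one point extends the limit to a sphere, or to a disc with boundary on $K$, of positive symplectic area.

**Continuation** ([Sm], [MS, Appendices A–C]). The equations $(5_\tau)$ define a smooth family of Fredholm sections over the manifold of $W^{1,4}$-maps $(\mathbb D,\partial\mathbb D,1)\to(V,K,x)$, and their zeros are smooth. Suppose the set of solutions $(\tau,u)$ is compact, and $(5_0)$ has exactly one solution, with invertible linearization. Then $(5_1)$ has a solution, by invariance of the mod 2 degree.

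At $\tau=0$, identity (6) shows that the only solution is $u\equiv x$. The linearization is the standard $\bar\partial$ on maps $(\mathbb D,\partial\mathbb D,1)\to(\mathbb C^n,\mathbb R^n,0)$, where $n=\dim K$. It is invertible, because $\bar\partial$ with real boundary values is onto and its kernel consists of the real constants.

It remains to show that the set of solutions in $V$ is compact. The curvatures and vector fields of $(\tau A,\tau B)$ are uniformly bounded and vanish for $s\le0$. So (6) bounds $\int|du|^2$, and we can apply the compactness statement in $\overline V$.

*Claim. Any limit $v$, rescaled or not, lies entirely in one of $V$, $Z_+$, $Z_-$.*

This is Hurwitz's argument. Suppose $v(z_0)\in Z_\pm$. Then $z_0$ is an interior point, and $v$ is $J$-holomorphic near $z_0$, because $A$ and $B$ vanish near $Z_\pm$. Trivialize $Q$ locally, and let $w$ be the stereographic fibre coordinate of $v$ centred at the pole. The circle acts linearly in this coordinate, so $\bar\partial w=bw$ for a smooth coefficient $b$ coming from the connection. Solve $\bar\partial\sigma=b$ locally. Then $e^{-\sigma}w$ is holomorphic.

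If $w\not\equiv0$ near $z_0$, then $w$ has positive winding number on a small circle about $z_0$. The approximating maps would then meet $Z_\pm$, but they lie in $V$. So $v^{-1}(Z_\pm)$ is open as well as closed, which proves the claim.

A disc bubble has boundary on $K$, so by the claim it lies in $V$. Its area is zero by (4).

A sphere bubble is a plane with one point added, so by the claim it misses at least one of $Z_\pm$. It can then be pushed along the fibres into the other section, where $\omega$ is a constant multiple of $\Omega$. Since $\Omega$ vanishes on $\pi_2(W,L)$, it vanishes on $\pi_2(W)$. So this area is zero as well.

Thus there are no bubbles. Every sequence of solutions has a $C^\infty$-convergent subsequence, and the limit lies in $V$ by the claim. Continuation now gives a solution at $\tau=1$. ∎

## References

[AFM] P. Albers, U. Fuchs, W. Merry, *Orderability and the Weinstein conjecture*, Compos. Math. 151 (2015).

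[AS] M. Akveld, D. Salamon, *Loops of Lagrangian submanifolds and pseudoholomorphic discs*, Geom. Funct. Anal. 11 (2001).

[Ca] D. Cant, *Contact non-squeezing and orderability via the shape invariant*, arXiv:2212.13352.

[CCD] B. Chantraine, V. Colin, G. Dimitroglou Rizell, *Positive Legendrian isotopies and Floer theory*, Ann. Inst. Fourier 69 (2019).

[CFP] V. Colin, E. Ferrand, P. Pushkar, *Positive isotopies of Legendrian submanifolds and applications*, arXiv:1004.5263.

[Cha] M. Chaperon, *Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens*, C. R. Acad. Sci. Paris 298 (1984).

[Che] Yu. Chekanov, *Critical points of quasi-functions and generating families of Legendrian manifolds*, Funct. Anal. Appl. 30 (1996).

[CN1] V. Chernov, S. Nemirovski, *Non-negative Legendrian isotopy in $ST^\ast M$*, Geom. Topol. 14 (2010).

[CN2] V. Chernov, S. Nemirovski, *Universal orderability of Legendrian isotopy classes*, arXiv:1307.5694.

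[CZ] C. Conley, E. Zehnder, *The Birkhoff–Lewis fixed point theorem and a conjecture of V. I. Arnold*, Invent. Math. 73 (1983).

[EHS] Y. Eliashberg, H. Hofer, D. Salamon, *Lagrangian intersections in contact geometry*, Geom. Funct. Anal. 5 (1995).

[EKP] Y. Eliashberg, S. S. Kim, L. Polterovich, *Geometry of contact transformations and domains: orderability versus squeezing*, Geom. Topol. 10 (2006).

[EP] Y. Eliashberg, L. Polterovich, *Partially ordered groups and geometry of contact transformations*, Geom. Funct. Anal. 10 (2000); arXiv:math/9910065.

[GKS] S. Guillermou, M. Kashiwara, P. Schapira, *Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems*, Duke Math. J. 161 (2012).

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[Le] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995).

[LS] F. Laudenbach, J.-C. Sikorav, *Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibré cotangent*, Invent. Math. 82 (1985).

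[MN] P. Massot, K. Niederkrüger, *Examples of non-trivial contact mapping classes in all dimensions*, arXiv:1504.03366.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[Sm] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965).

[Vi] C. Viterbo, *Symplectic topology as the geometry of generating functions*, Math. Ann. 292 (1992).

[Wa] T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947).
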